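\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rot}{\mathrm{Rot}}
\newcommand{\homeo}{\mathrm{Homeo}^+}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{A sharp line translation theorem for the open annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The line translation theorem of B\'eguin, Crovisier and Le Roux, and its extension by Wang, apply to homeomorphisms of the open annulus whose rotation set has its closure inside a Farey interval. We prove that the closure is not needed. One endpoint of the interval may even belong to the rotation set, provided that no periodic orbit realizes it. This is optimal: we construct a conservative homeomorphism without fixed points, having both $0$ and $1$ as rotation numbers, for which every essential line meets its image.
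\end{abstract}

\section*{Introduction}

\subsection{Some motivations}

A \emph{Farey interval} is an interval $]\frac pq,\frac{p'}{q'}[$ with $q,q'\geq1$ and $qp'-pq'=1$. When the rotation number of a circle homeomorphism lies in such an interval, any $q+q'$ consecutive points of an orbit are arranged as for a rigid rotation. Kwapisz~\cite{Kw} found a two-dimensional form of this fact on the torus, with curves in place of points, and it was carried over to the closed annulus in~\cite{BCLP}.

The case of the open annulus $\AA=\TT^1\times\RR$ is the \emph{line translation theorem} of B\'eguin, Crovisier and Le Roux~\cite{BCL}. It provides an essential line with $q+q'$ pairwise disjoint iterates, for any conservative homeomorphism such that the \emph{closure} of the rotation set lies in the Farey interval. Wang~\cite{Wa} later replaced conservativity by the \emph{intersection property} (every essential simple closed curve meets its image), keeping the assumption on the closure.

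In the open annulus the rotation set need not be closed, and both proofs rely on a gap between this set and the endpoints of the interval. Whether the gap is necessary is asked in~\cite[section 3 and appendix A]{BCL}, where the question is left open even for $]0,1[$. A broader question was raised by Guillou~\cite{Gu}: if a homeomorphism of $\AA$, isotopic to the identity, has the intersection property and no fixed point, is some essential line disjoint from its image? We answer the first question positively and the second one negatively.

\subsection{The line translation theorem}

We write $\homeo(\AA)$ for the group of homeomorphisms of $\AA$ isotopic to the identity. An \emph{essential line} is a properly embedded line joining the two ends of $\AA$. The rotation set $\rot(F)$ of a lift $F$ is that of~\cite{LC1,BCL}; its definition is recalled in section~\ref{s.rot}.

\begin{theo}[Sharp line translation theorem]\label{t.main}
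Let $h\in\homeo(\AA)$ have the intersection property, let $F$ be a lift of $h$, and let $]\frac pq,\frac{p'}{q'}[$ be a Farey interval which meets $\rot(F)$. Assume that
\begin{enumerate}
\item[(i)] no periodic point of $h$ has rotation number $\frac pq$ or $\frac{p'}{q'}$;
\item[(ii)] at least one of these two numbers does not belong to $\rot(F)$.
\end{enumerate}
Then there is an essential line $\gamma$ such that $\gamma,h(\gamma),\dots,h^{q+q'-1}(\gamma)$ are pairwise disjoint. They are cyclically ordered like the corresponding iterates of a vertical line under the rotation of any angle $\rho\in\,]\frac pq,\frac{p'}{q'}[$.
\end{theo}

The following special case contains the theorems of~\cite{BCL} and~\cite{Wa}, and answers the first question.

\begin{coro}[Removing the closure]
The conclusion of theorem~\ref{t.main} holds whenever $h$ has the intersection property and $\emptyset\neq\rot(F)\subset\,]\frac pq,\frac{p'}{q'}[$.
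\end{coro}

We call $h$ \emph{conservative} if it preserves the Lebesgue probability measure of the sphere $\AA\cup\{N,S\}$. Such a map has the intersection property. If it has no fixed point, then almost every point has a rotation number, which is finite and is not an integer (see~\cite{LC1} and~\cite[sections 1.2 and 2.3]{BCL}). So theorem~\ref{t.main} also gives the following.

\begin{coro}[Free lines]
Let $h\in\homeo(\AA)$ be conservative and without fixed points. Unless $\rot(F)$ contains two consecutive integers, some essential line is disjoint from its image.
\end{coro}

Assumption (i) cannot be dropped: a map $(x,y)\mapsto(x+\alpha(y),y)$ with $0\leq\alpha\leq\frac12$, where $\alpha$ vanishes somewhere but not everywhere, has a fixed point on every essential line. It is less evident that (ii) cannot be dropped either.

\begin{theo}[Sharpness]\label{t.example}
There is a conservative $h\in\homeo(\AA)$ without fixed points such that every essential line meets its image. For some lift $F$, the set $\rot(F)$ is contained in $[0,1]$, meets $]0,1[$, and contains $0$ and $1$.
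\end{theo}

In particular $0$ can be a rotation number of a conservative map without fixed points, a possibility left undecided in~\cite[section 2.3]{BCL}. By a result of Le Calvez and Tal~\cite{LT2}, such a map must have a topological horseshoe.

\subsection{Interpolating between two angular functions}

An \emph{angular function} is a continuous map $\theta:\RR^2\to\RR$ such that $\theta(x+1,y)=\theta(x,y)+1$. Its \emph{displacement} $\Delta\theta=\theta\circ F-\theta$ is a function on $\AA$. Under the assumptions of theorem~\ref{t.main}, Brouwer theory gives one angular function whose displacement is larger than $\frac pq$, and another one whose displacement is smaller than $\frac{p'}{q'}$. The difficulty is to obtain both inequalities with the same function. This is the object of the next statement, which requires neither an invariant measure nor the intersection property.

\begin{theo}[Interpolation theorem]\label{t.interp}
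Let $F$ be a lift of $h\in\homeo(\AA)$ and let $a<b$ be real numbers. Assume that there are angular functions $\theta_0,\theta_1$ with $\Delta\theta_0>a$ and $\Delta\theta_1<b$. Then there is an angular function $\theta$ with $a<\Delta\theta<b$, or else both $a$ and $b$ belong to $\rot(F)$.
\end{theo}

The proof has two parts. The first one is a change of time, in the spirit of the theory of cross sections to flows~\cite{Fri}. It fails only when orbits make long excursions to the same end of $\AA$ at both extreme speeds $a$ and $b$. The second part concatenates these excursions into recurrent orbits, using Le Calvez's transverse foliations~\cite{LC2} and the forcing lemma of Le Calvez and Tal~\cite{LT1}.

\section{Preliminaries (I): rotation numbers}\label{s.rot}

Let $\pi:\RR^2\to\AA$ be the projection, $T(x,y)=(x+1,y)$ and $p_1(x,y)=x$. We call $y$ the \emph{height}, and denote the upper and lower ends of $\AA$ by $N$ and $S$. Elements of $\homeo(\AA)$, and isotopies between them, extend to the sphere $\AA\cup\{N,S\}$ and fix $N$ and $S$. Functions on $\AA$ are also viewed as $T$-invariant functions on $\RR^2$.

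Let $F$ be a lift of $h\in\homeo(\AA)$. A recurrent point $z=\pi(\tilde z)$ has \emph{rotation number} $\rho\in[-\infty,+\infty]$ if $p_1(F^{n_k}(\tilde z))/n_k\to\rho$ for every sequence $n_k\to\pm\infty$ such that $h^{n_k}(z)\to z$. The set of these numbers is $\rot(F)$. In~\cite{Wa} only positive times are considered. Our results hold with either convention, since the points that we construct are recurrent in both directions, with the same limit in both.

If $\theta$ is an angular function, then $\theta-p_1$ is bounded on each horizontal strip $\RR\times[-j,j]$. Rotation numbers can therefore be computed with $\theta$ instead of $p_1$. In particular $\Delta\theta>r$ implies $\rot(F)\subset[r,+\infty]$, and similarly for the opposite inequality.

For a continuous function $c$ on $\AA$, we write $S_nc=\sum_{i=0}^{n-1}c\circ h^i$. The functions $c+\chi\circ h-\chi$, with $\chi$ continuous on $\AA$, are said to be \emph{cohomologous} to $c$.

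\section{Preliminaries (II): Brouwer theory}

\subsection{Brouwer lines}

Let $G$ be an orientation-preserving homeomorphism of the plane without fixed points. A \emph{Brouwer line} is a properly embedded line which separates its image from its preimage. Brouwer's plane translation theorem says that every point lies on such a line. We also use the following two results.

\begin{theo}[Guillou~\cite{Gu}, Sauzet~\cite{Sa}]\label{t.GS}
If $g\in\homeo(\AA)$ has the intersection property and has a lift $G$ without fixed points, then some essential line of $\AA$ lifts to a Brouwer line of $G$.
\end{theo}

\begin{lemm}[Wang~\cite{Wa}]\label{l.power}
If $h\in\homeo(\AA)$ has the intersection property, then so does $h^q$ for every $q\geq1$.
\end{lemm}

\subsection{Transverse foliations}\label{ss.fol}

The next statement combines Le Calvez's foliation theorem~\cite{LC2} with the existence of maximal isotopies~\cite{BCL2}.

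\begin{theo}\label{t.fol}
Let $G$ be a lift of $g\in\homeo(\AA)$. There exist an isotopy $I$ from the identity to $g$, lifting to an isotopy from the identity to $G$, a closed set $Z\subset\AA$ fixed pointwise by $I$, and an oriented topological foliation $\cF$ of $M=\AA\setminus Z$, with the following property. The trajectory $I(w)$ of every $w\in M$ is homotopic in $M$, with fixed endpoints, to a path positively transverse to $\cF$.
\end{theo}

From now on, ``transverse'' means positively transverse. Concatenating these paths gives the \emph{transverse trajectory} from $w$ to $g^n(w)$. Note that $Z\subset\pi(\mathrm{Fix}(G))$. We regard $\cF$ as a foliation of the sphere whose \emph{singularities} are the points of $Z\cup\{N,S\}$. A leaf is \emph{homoclinic} if both its limit sets equal $\{N\}$. We shall use the following standard facts (see~\cite{LC2,LT1,Co}).

\begin{enumerate}
\item[(F1)] A transverse path meets a closed leaf, or a homoclinic leaf, at most once. Each side of a closed leaf contains a singularity.
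\item[(F2)] (Poincar\'e--Bendixson.) A limit set of a leaf which contains no singularity other than $N$ is a closed leaf, or equals $\{N\}$, or contains a homoclinic leaf. If $N$ is an isolated singularity, then either every neighbourhood of $N$ contains a closed leaf, or some half-leaf converges to $N$.
\item[(F3)] A transverse loop $\Gamma$ has a \emph{dual function} $\delta$, defined outside $\Gamma$ as the algebraic intersection number of $\Gamma$ with a path starting at $S$. It is locally constant and, with the appropriate sign convention, non-decreasing along the leaves. Its values at the singularities depend only on the homotopy class of $\Gamma$ in $M$.
\item[(F4)] Let $\hat M$ be the universal cover of a component of $M$; it is a plane. Lifting $I$ defines a lift $\hat g$ of $g$ which commutes with the deck transformations. Each lifted leaf $\lambda$ bounds two closed half-planes $\lambda^-,\lambda^+$. Transverse paths cross $\lambda$ from $\lambda^-$ to $\lambda^+$, and we have $\hat g(\lambda^+)\subset\inte\lambda^+$ and $\hat g^{-1}(\lambda^-)\subset\inte\lambda^-$.
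\end{enumerate}

By (F4), every leaf met by the transverse trajectory from $w$ to $g^n(w)$ is also met by the trajectory of $w$ under $I^n$.

\subsection{The forcing lemma}

For leaves in $\hat M$, we write $\lambda\leq\mu$ if $\lambda^-\subset\mu^-$, and $\lambda<\mu$ if $\lambda^-\cap\mu^+=\emptyset$. A transverse path meets leaves in increasing order. For $n\geq0$ we write
$$\lambda\to_n\mu\quad\text{if}\quad\hat g^n(\lambda^-)\cap\mu^+\neq\emptyset.$$
This relation remains true when $n$ is increased.

Suppose that $\lambda_1^-,\mu_1^+,\lambda_2^-,\mu_2^+$ are pairwise disjoint. For $i=1,2$, take a proper path with one end in $\lambda_i^-$ and the other in $\mu_i^+$. The intersection number modulo $2$ of the two paths does not depend on their choice, because any two proper rays in a closed half-plane are properly homotopic in it. If this number is $1$, we say that $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$ are \emph{linked}. The next lemma is a form of the fundamental proposition of~\cite{LT1}; we recall its proof.

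\begin{lemm}[Le Calvez--Tal]\label{l.forcing}
Let $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$ be linked, and let $\lambda\leq\lambda_1$ and $\mu\geq\mu_2$. If $\lambda\to_n\mu_1$ and $\lambda_2\to_{n'}\mu$, then $\lambda\to_{n+n'}\mu$.
\end{lemm}

\begin{proof}
The sets $\hat g^n(\lambda^-)\cup\mu_1^+$ and $\lambda_2^-\cup\hat g^{-n'}(\mu^+)$ are path connected. They contain $\lambda^-\cup\mu_1^+$ and $\lambda_2^-\cup\mu^+$ respectively, so they intersect. By (F4), the set $\hat g^n(\lambda^-)$ misses $\lambda_2^-$, and $\hat g^{-n'}(\mu^+)$ misses $\mu_1^+$. Since $\mu_1^+$ misses $\lambda_2^-$, the set $\hat g^n(\lambda^-)$ meets $\hat g^{-n'}(\mu^+)$.
\end{proof}

\section{Proof of the line translation theorem}

In this section we deduce theorem~\ref{t.main} from theorem~\ref{t.interp}. In subsection~\ref{ss.angular} we turn a Brouwer line into an angular function; this will provide $\theta_0$ and $\theta_1$. In subsection~\ref{ss.line} we go the other way, and find the required line in a level set of the interpolating function.

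\subsection{From a Brouwer line to an angular function}\label{ss.angular}

\begin{prop}\label{p.angular}
Assume that $h$ has the intersection property and that $G=T^{-p}F^q$ has no fixed point, where $q\geq1$. Then there is an angular function whose displacement is either everywhere larger than $\frac pq$ or everywhere smaller than $\frac pq$.
\end{prop}

\begin{proof}
By lemma~\ref{l.power}, theorem~\ref{t.GS} and a conjugacy given by the Schoenflies theorem, we may assume that $\{0\}\times\RR$ is a Brouwer line of $G$. Suppose that its image lies on its right; in the other case, use $G^{-1}$ in the construction below.

There is a continuous function $f:\RR^2\to[0,1]$ with $f\circ G>f$. Indeed, given a Brouwer line $\ell$, take a function with values in $[0,1]$ which is $0$ on the closed side of $\ell$ containing $G^{-1}(\ell)$, and $1$ on the image of the other closed side. This function is non-decreasing under $G$, and strictly increasing near $\ell$. By the plane translation theorem, a convex combination of countably many such functions has the required property.

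Let $u:\RR^2\to[0,1]$ be continuous, equal to $0$ on $\{x\leq0\}$ and to $1$ on $\{x\geq1\}\cup G(\{x\geq0\})$. Then $u\circ G\geq u$. The function
$$v=\max\big(u\circ T^{-2},\ \min(f,u)\big)$$
satisfies $v\circ G\geq v$. It equals $0$ for $x\leq0$ and $1$ for $x\geq3$. For $1\leq x\leq2$ we have $v=f$ and $u\circ G=1$, so that $v\circ G\geq f\circ G>v$. The locally finite sum
$$\theta=\sum_{j\geq0}v\circ T^{-j}+\sum_{j<0}(v\circ T^{-j}-1)$$
is therefore an angular function with $\theta\circ G>\theta$. The angular function $\frac1q\sum_{i=0}^{q-1}\theta\circ F^i$ has displacement $\frac1q(\theta\circ F^q-\theta)>\frac pq$.
\end{proof}

\subsection{From an angular function to a line}\label{ss.line}

\begin{prop}\label{p.line}
Let $\theta$ be a smooth angular function having $0$ as a regular value. There is an essential line with a lift $\Gamma$ such that $H(\Gamma)$ lies strictly on the right of $\Gamma$, for every $H=T^jF^n$ satisfying $\theta\circ H>\theta$.
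\end{prop}

\begin{proof}
In each horizontal strip, $\theta$ is negative far to the left and positive far to the right. Let $L$ be the component of $\{\theta<0\}$ which contains the far left part of every strip. Its closure is a connected surface bounded by circles and properly embedded lines. One of these boundary components, say $\Gamma$, separates $L$ from the far right parts of the strips. It meets every horizontal line, and it meets every strip in a compact set. So it is a line along which the height goes from $-\infty$ to $+\infty$.

If $\theta\circ H>\theta$, then $H^{-1}(\overline L)$ is a connected subset of $\{\theta<0\}$ which meets $L$. It is thus contained in $L$, and $H^{-1}(\Gamma)$ lies strictly on the left of $\Gamma$. Since $H$ preserves left and right, $H(\Gamma)$ lies strictly on the right of $\Gamma$. Taking $H=T^j$ with $j\geq1$ shows that $\Gamma$ projects to an essential line.
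\end{proof}

\subsection{End of the proof}

Let $a=\frac pq$ and $b=\frac{p'}{q'}$. By (i), the maps $T^{-p}F^q$ and $T^{-p'}F^{q'}$ have no fixed point. Since $\rot(F)$ meets $]a,b[$, proposition~\ref{p.angular} gives angular functions with $\Delta\theta_0>a$ and $\Delta\theta_1<b$. In particular,
\begin{equation}\label{e.incl}
\rot(F)\subset[a,b].
\end{equation}
By (ii) and theorem~\ref{t.interp}, there is an angular function $\theta$ with $a<\Delta\theta<b$. These inequalities persist under a fine enough approximation of the function $\theta-p_1$ on $\AA$, so we may take $\theta$ smooth. After adding a constant, $0$ is a regular value. Let $\Gamma$ be given by proposition~\ref{p.line}.

Fix $\rho\in\,]a,b[$. Every fraction in $]a,b[$ has denominator at least $q+q'$. Hence, for $0<n<q+q'$, the interval $]na,nb[$ contains no integer. It contains $n\rho$ and all the values of $\theta\circ F^n-\theta$. So $\theta\circ T^jF^n-\theta$ has everywhere the sign of $j+n\rho$, for all $j\in\ZZ$ and $0<|n|<q+q'$. Consequently the lines $T^jF^n(\Gamma)$, for $j\in\ZZ$ and $0\leq n<q+q'$, are pairwise disjoint and ordered like the numbers $j+n\rho$. The line $\gamma=\pi(\Gamma)$ satisfies theorem~\ref{t.main}.\qed

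\section{Proof of the interpolation theorem}

In this section and the next one we work under the assumptions of theorem~\ref{t.interp}, and we set
$$c_0=\Delta\theta_0-a,\qquad c_1=b-\Delta\theta_1.$$
These are positive continuous functions on $\AA$. We first prove that $\theta$ exists when $c_0+c_1$ has infinite sum along every half-orbit. We then try to achieve this by changing $\theta_0$ and $\theta_1$ near the ends. The only obstruction is treated in section~\ref{s.singular}.

\subsection{A change of time}

\begin{prop}\label{p.time}
Assume that $c_0+c_1$ has infinite sum along every positive and every negative half-orbit of $h$. Then there is an angular function $\theta$ with $a<\Delta\theta<b$.
\end{prop}

\begin{proof}
For $z\in\RR^2$ and $n\in\ZZ$, let
$$u_0(z,n)=\theta_0(F^n(z))-an,\qquad u_1(z,n)=bn-\theta_1(F^n(z)).$$
Extend these functions to real times $t$ by affine interpolation. Both are strictly increasing in $t$. By assumption, $u=u_0+u_1$ is an increasing homeomorphism of $\RR$ for each fixed $z$. Its zero $t(z)$ depends continuously on $z$, and we define
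$$\theta(z)=u_0(z,t(z)).$$
Since $u(Tz,t)=u(z,t)$ and $u_0(Tz,t)=u_0(z,t)+1$, this is an angular function. Moreover
$$u_0(Fz,t)=u_0(z,t+1)+a,\qquad u(Fz,t)=u(z,t+1)-(b-a).$$
Thus $t'=t(Fz)+1$ satisfies $u(z,t')=b-a$, and $\Delta\theta(z)-a=u_0(z,t')-u_0(z,t(z))$. Between the times $t(z)$ and $t'$, the functions $u_0$ and $u_1$ both increase strictly, and their sum increases by $b-a$. Hence $0<\Delta\theta(z)-a<b-a$.
\end{proof}

\subsection{Singular ends}

Let $c$ be a positive continuous function on $\AA$. We say that $N$ is \emph{$c$-singular} if there is a sequence of orbit segments $z_k,h(z_k),\dots,h^{n_k}(z_k)$, with $n_k\to\infty$, such that
\begin{itemize}
\item their endpoints lie in a fixed compact subset of $\AA$;
\item they all avoid a fixed neighbourhood of $S$;
\item the sums $S_{n_k}c(z_k)$ are bounded.
\end{itemize}
The definition for $S$ is symmetric. The name refers to the singular pairs of Brouwer theory (see~\cite[appendix A]{BCL}).

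\begin{prop}\label{p.regular}
If $N$ is not $c$-singular, then $c$ is cohomologous to a positive function which has infinite sum along every half-orbit, positive or negative, converging to $N$.
\end{prop}

\begin{proof}
For $j\geq1$, let $\varepsilon_j=2^{-j-1}$ and $K_j=\TT^1\times[-j,j]$. Choose a compactly supported continuous function $\kappa_j:\AA\to[0,1]$ equal to $1$ on $K_j$. Choose also a continuous function $d_j\geq c$, equal to $c$ on $\{y\geq0\}$ and at least $1/\varepsilon_j$ on $\{y\leq-1\}$. For an integer $m_j\geq1$ to be fixed below, let
$$\chi_j(w)=\sup_{n\geq m_j}\ \max\Big(0,\ \kappa_j(h^{-n}w)-\varepsilon_jS_nd_j(h^{-n}w)\Big).$$
If the term of index $n$ is positive, then $h^{-n}w$ is in the support of $\kappa_j$, the points $h^{-n}w,\dots,h^{-1}w$ lie in $\{y>-1\}$, and $S_nc(h^{-n}w)<1/\varepsilon_j$. As $N$ is not $c$-singular, only finitely many terms can be non-zero on a given compact set. Hence $\chi_j$ is continuous, and we can choose $m_j$ so that $\chi_j$ vanishes on the compact set
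$$K_j\cup\big(\{y\leq0\}\cap h(\{y\geq-1\})\big).$$
Then $\chi_j$ vanishes on all of $\{y\leq0\}$, so $d_j=c$ wherever $\chi_j>0$. Comparing the term of index $n$ at $w$ with the term of index $n+1$ at $h(w)$, we get $\chi_j\circ h-\chi_j\geq-\varepsilon_jc$.

The sum $\chi=\sum_j\chi_j$ is locally finite and non-negative, and $c'=c+\chi\circ h-\chi$ satisfies $c'\geq c/2$. Let $z$ be a point whose positive orbit converges to $N$; we may assume that this half-orbit lies in $\{y\geq0\}$. Let $s=\sum_{n\geq0}c(h^nz)$. If $s=\infty$, the sum of $c'$ is infinite too. If $s<\infty$, then $\chi_j(h^nz)\geq1-\varepsilon_js$ as soon as $z\in K_j$ and $n\geq m_j$. In that case $\chi(h^nz)\to\infty$, and again $S_nc'(z)\to\infty$.

The same construction, applied to $h^{-1}$ and $c\circ h^{-1}$, gives a positive function cohomologous to $c$ which has infinite sum along the negative half-orbits converging to $N$. We take the average of the two functions.
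\end{proof}

\begin{prop}\label{p.singular}
If $N$ is both $c_0$-singular and $c_1$-singular, then there is a point, recurrent in both directions, whose rotation number is $a$.
\end{prop}

\begin{proof}[Proof of theorem~\ref{t.interp} assuming proposition~\ref{p.singular}]
Suppose first that some end is singular for both $c_0$ and $c_1$. Conjugating by $(x,y)\mapsto(x,-y)$ if necessary, we may assume that it is $N$. Then $a\in\rot(F)$. Conjugating by $(x,y)\mapsto(-x,y)$ exchanges the roles of the two bounds, and gives $b\in\rot(F)$.

Otherwise, apply proposition~\ref{p.regular} to each pair formed by an end and a function $c_i$ for which this end is not singular. After averaging, we obtain positive functions $c_i'=c_i+\chi_i\circ h-\chi_i$, for $i=0,1$, such that $c_0'+c_1'$ has infinite sum along every half-orbit converging to an end. Any other half-orbit accumulates somewhere in $\AA$, so the sum is infinite along it as well. The functions $c_0',c_1'$ are those associated with the angular functions $\theta_0+\chi_0$ and $\theta_1-\chi_1$, and proposition~\ref{p.time} applies.
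\end{proof}

\section{Dynamics near a doubly singular end}\label{s.singular}

This section is devoted to proposition~\ref{p.singular}, whose assumptions are in force throughout. We first find periodic orbits close to $N$, and use them to confine the leaves of a transverse foliation. Every long excursion of speed $a$ then crosses the trajectory of one fixed periodic orbit, on its way up and on its way down. This allows us to concatenate the excursions with a bounded loss at each junction.

\subsection{Slow and fast excursions}\label{ss.exc}

Given a rational number $r=l/m\in\,]a,b[$, with $m\geq1$, we set
$$g=h^m,\qquad G=T^{-l}F^m,\qquad\nu=l-ma>0,\qquad c=S_mc_0.$$
We apply theorem~\ref{t.fol} to $G$ and keep its notation. Denoting by $S_n'$ the Birkhoff sums for $g$, we have
\begin{equation}\label{e.theta}
\theta_0\circ G^n-\theta_0=S'_nc-\nu n.
\end{equation}

Take the segments which make $N$ a $c_0$-singular end, shorten them by less than $m$ steps, and extract a subsequence. We obtain an infinite set $\cN$ of positive integers and segments $z_n,g(z_n),\dots,g^n(z_n)$, for $n\in\cN$, with heights bounded below, such that $S_n'c(z_n)$ is bounded and
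$$z_n\to\xi\in\AA,\qquad g^n(z_n)\to\zeta\in\AA.$$
We call them \emph{slow excursions}. Since $c$ has a positive lower bound on each compact set, they have the following properties.
\begin{enumerate}
\item[(E1)] The points $g^i(\xi)$ and $g^{-i}(\zeta)$ converge to $N$ as $i\to+\infty$. In particular $\xi,\zeta\in M$.
\item[(E2)] For each $y_1$, the points of an excursion lying below height $y_1$ belong to a fixed compact set, and their number is bounded.
\item[(E3)] The horizontal displacement of the excursions, when lifted as orbits of $G$, tends to $-\infty$.
\end{enumerate}
Property (E3) follows from~\eqref{e.theta}. In the same way, $c_1$ provides \emph{fast excursions}, which satisfy (E2) and whose displacement tends to $+\infty$.

\subsection{Periodic orbits near the end}

\begin{lemm}\label{l.ray}
If $\omega\subset\AA$ is a properly embedded half-line converging to $N$, then each lift $\tilde\omega$ of $\omega$ meets $G(\tilde\omega)$. In particular $\cF$ has no homoclinic leaf.
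\end{lemm}

\begin{proof}
Suppose that $\tilde\omega\cap G(\tilde\omega)=\emptyset$. Up to conjugacy, $\tilde\omega=\{0\}\times[0,+\infty[$. For $y_1$ large, $G(\{y\geq y_1\})\subset\{y>0\}$, and $G^{-1}(\tilde\omega)\cap\{y\geq y_1\}$ is contained in a half-line of $G^{-1}(\tilde\omega)$ which stays in $\{y>0\}$. That half-line lies on one side of $\{0\}\times\RR$.

Suppose that it lies on the left. Then the connected set $G(\{x\geq0,\ y\geq y_1\})$ misses $\{0\}\times\RR$, so it is contained in $\{x>0\}$. Since $G$ commutes with $T$, the integer part of $x$ does not decrease when $G$ is applied to a point of height at least $y_1$. By (E2), the displacement of the slow excursions is then bounded below, which contradicts (E3). If the half-line lies on the right, the fast excursions give a similar contradiction.

By (F1), a homoclinic leaf would be disjoint from its image under $g$. One of its halves would contradict the first assertion.
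\end{proof}

The next lemma is a variant of a theorem of Le Roux on local rotation sets (see~\cite{LR} and the account in~\cite{Co}).

\begin{lemm}\label{l.periodic}
For every rational $r\in\,]a,b[$, every neighbourhood of $N$ contains a periodic orbit of $h$ with rotation number $r$.
\end{lemm}

\begin{proof}
It suffices to show that $Z$ accumulates on $N$. Otherwise, let $V$ be a closed disc around $N$ which contains neither $\xi$, nor $\zeta$, nor any other singularity. A closed leaf in $V$ would surround $N$. By (E1), the transverse trajectory of a long slow excursion would cross it twice, contradicting (F1). So by (F2) some half-leaf $\omega$ converges to $N$. After shortening it, we may assume that the trajectories $I(w)$, for $w\in\omega$, stay in $V$.

The set $\pi^{-1}(V\setminus\{N\})$ is simply connected, so its projection to $M$ lifts to a map $\iota$ with values in $\hat M$. On a lift $\tilde\omega$ of $\omega$ we have $\iota\circ G=\hat g\circ\iota$. Since $\iota(\tilde\omega)$ lies in a leaf, (F4) gives $G(\tilde\omega)\cap\tilde\omega=\emptyset$. This contradicts lemma~\ref{l.ray}.
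\end{proof}

\subsection{Leaves near the end}

We now fix rational numbers $r_-<r<r_+$ in $]a,b[$. All the objects of subsection~\ref{ss.exc} are those associated with $r$. The letter $P$ denotes a periodic point of $h$ with rotation number $r_-$ or $r_+$. We say that $P$ is close to $N$ when its whole orbit is. Such a point belongs to $M$. Over one period of $g$, its transverse trajectory is a loop $\Gamma_P$ with non-zero homology class in $\AA$. Let $\delta_P$ be its dual function. By lemma~\ref{l.periodic} and (F3):
\begin{itemize}
\item[--] there are points $P$ arbitrarily close to $N$ with $\delta_P(N)>0$, and others with $\delta_P(N)<0$;
\item[--] for each singularity $s\neq N$, we have $\delta_P(s)=0$ if $P$ is close enough to $N$.
\end{itemize}
The second point holds because the trajectory of $P$ under the isotopy then lies in a small disc around $N$.

\begin{lemm}\label{l.stable}
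For every neighbourhood $V$ of $N$, there is a neighbourhood $V'$ of $N$ such that every leaf meeting $V'$ is contained in $V$.
\end{lemm}

\begin{proof}
We first check the following property.

\smallskip
$(\star)$ \emph{Consider a half-leaf whose limit set is not $\{N\}$. If $P$ is close enough to $N$, then $\delta_P$ vanishes at points arbitrarily far along this half-leaf.}
\smallskip

By (F2) and lemma~\ref{l.ray}, the limit set contains a singularity $s\neq N$ or is a closed leaf. In the first case, $\delta_P$ vanishes near $s$. In the second case, $\Gamma_P$ cannot meet the closed leaf, so it lies on the side of $N$ when $P$ is close to $N$. The other side contains a singularity $s$, and $\delta_P=\delta_P(s)=0$ near the closed leaf. This proves $(\star)$.

If the lemma fails, there are points $u_i\notin V$ and $v_i\to N$ such that $u_i$ and $v_i$ lie on the same leaf. We may assume that $u_i$ converges to a point $u\neq N$ of the sphere, and that $u_i$ precedes $v_i$ on the leaf; the opposite order is treated symmetrically. Pushing slightly along the leaves, we may take the loops $\Gamma_P$ to avoid $u$. Then, by monotonicity,
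$$\delta_P(u)\leq\delta_P(N)\quad\text{for every }P.$$
Choose $P$ close to $N$ with $\delta_P(N)<0$. Then $\delta_P(u)<0$. So $u$ is not a singularity, and by $(\star)$ the negative half-leaf of $u$ converges to $N$. Now choose $P$ close to $N$ with $\delta_P(N)>0$. Then $\delta_P$ is positive all along the leaf of $u$, and by $(\star)$ the positive half-leaf also converges to $N$. This contradicts lemma~\ref{l.ray}.
\end{proof}

Choose $y_1$ larger than the heights of $\xi$ and $\zeta$. Let $U$ be the union of the leaves which meet $\Gamma_P$. Each of these leaves meets the trajectory of $P$ under the isotopy. So by lemma~\ref{l.stable} we can fix $P$ such that $U\subset\{y>y_1\}$. Applying the lemma again, with $V$ disjoint from $\Gamma_P$, we find $y_2$ such that
$$U\subset\{y_1<y<y_2\}.$$
By (E1), there is $k\geq1$ such that $g^k(\xi)$ and $g^{-k}(\zeta)$ lie above height $y_2$. Let $\gamma_\up$ be the transverse trajectory from $\xi$ to $g^k(\xi)$, and $\gamma_\dn$ the one from $g^{-k}(\zeta)$ to $\zeta$. Both have non-zero algebraic intersection number with $\Gamma_P$. The next lemma uses a standard way of bounding leaves (compare~\cite{LT1}).

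\begin{lemm}\label{l.bounded}
The lifts to $\RR^2$ of the leaves contained in $U$ are bounded.
\end{lemm}

\begin{proof}
Lift $\gamma_\up$ and $\gamma_\dn$ to $\RR^2$, and extend the lifts by vertical half-lines lying outside the strip $\{y_1<y<y_2\}$. We get two proper paths $L_\up,L_\dn$ with bounded first coordinate, one going up and the other going down. All the crossings of a lifted leaf of $U$ with the paths $T^j(L_\up)$ and $T^j(L_\dn)$ have the same sign. But an arc in the strip whose endpoints are far enough apart has intersection numbers of opposite signs with $T^j(L_\up)$ and $T^j(L_\dn)$, for some $j$. So the leaf contains no such arc.
\end{proof}

\subsection{Concatenation of the slow excursions}

\begin{prop}\label{p.concat}
After removing finitely many elements from $\cN$, there exist a compact set $K\subset\AA$ and a constant $C$ with the following property. For all $n_1,\dots,n_\ell\in\cN$, there are points $w_0,\dots,w_\ell\in K$ and integers $\tau_1,\dots,\tau_\ell\geq0$ such that $w_i=g^{\tau_i}(w_{i-1})$, and such that the numbers $\sigma_i=S'_{\tau_i}c(w_{i-1})$ satisfy
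$$|\sigma_i-\nu(\tau_i-n_i)|\leq C,\qquad\sigma_1+\dots+\sigma_\ell\leq C\ell.$$
\end{prop}

\begin{proof}
Let $\hat M$ be the universal cover of the component of $M$ containing $\Gamma_P$, $\gamma_\up$ and $\gamma_\dn$. Lift its projection to $\AA$ to a map $\pr:\hat M\to\RR^2$. Then $\pr\circ\hat g=G\circ\pr$, and there is a morphism $e$ from the deck group to $\ZZ$ such that $\pr\circ D=T^{e(D)}\circ\pr$.

Lift $\Gamma_P$ to a transverse path $\hat\Gamma:\RR\to\hat M$ with $\hat\Gamma(s+1)=R(\hat\Gamma(s))$, where $R$ is a deck transformation. Since $e(R)\neq0$, this is a properly embedded line. Let $\beta_s$ be the leaf through $\hat\Gamma(s)$. As $\hat\Gamma$ is the transverse trajectory of a lift of $P$, for all $s<s'$ there is $n$ such that $\beta_s\to_n\beta_{s'}$.

The intersection number of $\gamma_\up$ with $\Gamma_P$ is a sum of intersection numbers of lifts of $\gamma_\up$ with $\hat\Gamma$. Hence some lift $\hat\gamma_\up$ has its endpoints on opposite sides of $\hat\Gamma$. Let $\lambda_\up<\mu_\up$ be the leaves through these endpoints. Define $\hat\gamma_\dn$ and $\lambda_\dn<\mu_\dn$ in the same way. These four leaves do not meet $\hat\Gamma$, since they do not project into $U$. As $\hat\gamma_\up$ meets $\hat\Gamma$, the line $\hat\Gamma$ and all the leaves $\beta_s$ lie in $\inte\lambda_\up^+\cap\inte\mu_\up^-$. So the half-planes $\lambda_\up^-$ and $\mu_\up^+$ miss all the leaves $\beta_s$, and they lie on opposite sides of $\hat\Gamma$. The same holds for $\lambda_\dn^-$ and $\mu_\dn^+$.

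By lemma~\ref{l.bounded} and the equality $\pr(\beta_j)=T^{je(R)}(\pr(\beta_0))$, the compact paths $\hat\gamma_\up$ and $\hat\gamma_\dn$ meet only finitely many of the leaves $\beta_j$, $j\in\ZZ$. For a large integer $J$, these two paths, and therefore the four half-planes, lie strictly between $\beta_{-J}$ and $\beta_J$. We replace $\hat\gamma_\up,\lambda_\up,\mu_\up$ by their images under $R^{2J}$, and we set $\beta=\beta_J$. Now $\lambda_\dn^-$ and $\mu_\dn^+$ lie between $\beta_{-J}$ and $\beta$, while $\lambda_\up^-$ and $\mu_\up^+$ lie between $\beta$ and $\beta_{3J}$. In particular
\begin{equation}\label{e.order}
\lambda_\dn<\beta<\mu_\up.
\end{equation}
Using $\hat\Gamma$ as one of the two proper paths, we see that $(\lambda_\dn,\mu_\dn)$ is linked with $(\beta_{-J},\beta_{3J})$, and that $(\beta,\beta_{3J})$ is linked with $(\lambda_\up,\mu_\up)$. Fix $k'$ such that $\beta_{-J}\to_{k'}\beta_{3J}$.

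\bigskip\noindent\emph{Claim 1. Let $\lambda\leq\lambda_\dn$ and $\mu\geq\mu_\up$. If $\lambda\to_n\mu_\dn$ and $\lambda_\up\to_{n'}\mu$, then $\lambda\to_{n+k'+n'}\mu$.}

\medskip
Lemma~\ref{l.forcing}, applied to the first two linked pairs, gives $\lambda\to_{n+k'}\beta_{3J}$. Since $\lambda\leq\beta$, we can then apply it to the other two pairs, and the claim follows.

\bigskip\noindent\emph{Claim 2. For each large $n\in\cN$ there is a deck transformation $D_n$ such that}
$$\mu_\up<D_n(\lambda_\dn),\qquad\lambda_\up\to_{n+2}D_n(\mu_\dn),\qquad e(D_n)=-\nu n+O(1).$$

Let $\hat\xi$ be the initial point of $\hat\gamma_\up$ and $\hat\zeta$ the final point of $\hat\gamma_\dn$. Choose lifts $\hat z_n$ of $z_n$ and deck transformations $D_n$ such that $\hat z_n\to\hat\xi$ and $D_n^{-1}\hat g^n(\hat z_n)\to\hat\zeta$. The estimate on $e(D_n)$ follows from~\eqref{e.theta}. By (F4) and continuity, for $n$ large, the orbit of $\hat z_n$ crosses
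\begin{itemize}
\item[--] the leaf $\lambda_\up$ between the times $-1$ and $1$;
\item[--] the leaf $\mu_\up$ between the times $k-1$ and $k+1$;
\item[--] the leaf $D_n(\lambda_\dn)$ between the times $n-k-1$ and $n-k+1$;
\item[--] the leaf $D_n(\mu_\dn)$ between the times $n-1$ and $n+1$.
\end{itemize}
If moreover $n>2k+2$, its transverse trajectory meets $\mu_\up$ before $D_n(\lambda_\dn)$. This proves claim~2.

\bigskip
We discard the elements of $\cN$ to which claim~2 does not apply. Given $n_1,\dots,n_\ell\in\cN$, let $n_0=n_{\ell+1}=\min\cN$ and $H_i=D_{n_0}D_{n_1}\cdots D_{n_i}$. By~\eqref{e.order} and claim~2,
$$\lambda_\up<\mu_\up<H_0\lambda_\dn<H_0\beta<H_0\mu_\up<H_1\lambda_\dn<\dots<H_{\ell+1}\lambda_\dn<H_{\ell+1}\mu_\dn.$$
Apply claim~1, transported by $H_i$, with $\lambda=\lambda_\up$ and $\mu=H_{i+1}\mu_\dn$, for $i=0,\dots,\ell$ in turn. We get
$$\lambda_\up\to_tH_{\ell+1}\mu_\dn,\qquad\text{where }t=\sum_{i=0}^{\ell+1}(n_i+2+k').$$
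So there is a point $\hat w\in\lambda_\up^-$ with $\hat g^t(\hat w)\in(H_{\ell+1}\mu_\dn)^+$. For $0\leq i\leq\ell$, let $t_i$ be the last time at which its orbit lies in $(H_i\beta)^-$. Then $0\leq t_0\leq\dots\leq t_\ell<t$, and the trajectory of $\hat g^{t_i}(\hat w)$ under the lifted isotopy meets $H_i\beta$.

Let $Q\subset\RR^2$ be the set of points whose trajectory, under the lift of $I$ to $\RR^2$, meets the closure of $\pr(\beta)$. It is compact by lemma~\ref{l.bounded}, and
$$\pr(\hat g^{t_i}(\hat w))\in T^{e(H_i)}(Q).$$
Let $K=\pi(Q)$, let $w_i\in K$ be the projection of this point, and let $\tau_i=t_i-t_{i-1}$. By~\eqref{e.theta} and claim~2,
$$\sigma_i-\nu\tau_i=e(D_{n_i})+O(1)=-\nu n_i+O(1),$$
with constants independent of $\ell$ and of the $n_i$. This is the first inequality. Summing it and using $\tau_1+\dots+\tau_\ell\leq t=n_1+\dots+n_\ell+O(\ell)$ gives the second one.
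\end{proof}

\subsection{A recurrent point with rotation number $a$}

We now complete the proof of proposition~\ref{p.singular}. Since $\cN$ is infinite, it carries a probability measure with infinite mean. Let $n_1,n_2,\dots$ be a sequence which is generic for the associated Bernoulli measure. For each $\ell$, apply proposition~\ref{p.concat} to $n_1,\dots,n_\ell$. Repeating the word $(w_{i-1},\tau_i,n_i)_{1\leq i\leq\ell}$ periodically gives a periodic point of the shift on the Polish space $(K\times\NN\times\cN)^\ZZ$. Let $\PP_\ell$ be the invariant probability measure on its orbit. We regard $w_{i-1}$, $\tau_i$, $n_i$ and $\sigma_i=S'_{\tau_i}c(w_{i-1})\geq0$ as continuous functions on this space.

The law of $n_1$ under $\PP_\ell$ converges, the mean of $\sigma_1$ is at most $C$, and $\tau_1\leq n_1+(\sigma_1+C)/\nu$. So the sequence $(\PP_\ell)$ is tight. Any limit $\PP$ of a subsequence is shift invariant and has the following properties:
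\begin{itemize}
\item[--] almost surely, $w_i=g^{\tau_i}(w_{i-1})$ and $\tau_i\geq n_i-C/\nu$ for all $i\in\ZZ$ (these closed conditions have $\PP_\ell$-probability at least $1-1/\ell$ for each $i$);
\item[--] the $n_i$ are independent, identically distributed and of infinite mean;
\item[--] the mean of $\sigma_1$ is at most $C$.
\end{itemize}
By the law of large numbers and Birkhoff's theorem, almost surely
$$\frac{\tau_1+\dots+\tau_i}i\to+\infty\qquad\text{and}\qquad\sigma_1+\dots+\sigma_i=O(i),$$
and the same holds for negative indices. By Poincar\'e's recurrence theorem, $w_0$ is almost surely recurrent in both directions.

Fix such a point. If $\tau_1+\dots+\tau_i\leq t<\tau_1+\dots+\tau_{i+1}$, then $0\leq S'_tc(w_0)\leq\sigma_1+\dots+\sigma_{i+1}$. Therefore $S_t'c(w_0)=o(t)$, and so $S_nc_0(w_0)=o(n)$. The same argument applies to negative times. For a lift $\tilde w_0$ of $w_0$, this means that
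$$\frac{\theta_0(F^n(\tilde w_0))-\theta_0(\tilde w_0)}n\longrightarrow a\qquad\text{as }n\to\pm\infty.$$
So $w_0$ has rotation number $a$. This completes the proofs of proposition~\ref{p.singular} and of theorems~\ref{t.interp} and~\ref{t.main}.\qed

\appendix
\section{An example without free lines}

We prove theorem~\ref{t.example}. The map will have an orbit going up to $N$ which is approximated by excursions of two kinds: some come back after a bounded number of turns, and others after making about one turn per iterate. We start from a torus homeomorphism and modify it inside discs which are disjoint from their images, as in Franks' method~\cite{Fra}. We use the Oxtoby--Ulam theorem~\cite{OU}: on a square or a closed annulus, two non-atomic finite measures of equal mass and full support, which vanish on the boundary, are related by a homeomorphism fixing the boundary pointwise. Let $V(x,y)=(x,y+1)$.

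\subsection{A periodic model}

\begin{lemm}\label{l.model}
There is an area-preserving homeomorphism $F_0$ of $\RR^2$, commuting with $T$ and $V$, such that the induced map $h_0\in\homeo(\AA)$ has no fixed point, and such that $F_0-\mathrm{Id}$ takes the values $(0,1)$, $(0,-1)$ and $(2,-1)$.
\end{lemm}

\begin{proof}
We use the coordinates $(u,v)=(x,-x-y)$, in which $T$ and $V$ are the translations by $(1,-1)$ and $(0,-1)$. Let $s(t)=1-\cos2\pi t$, and consider the composition of two shears
$$f(u,v)=\big(u+s(v),\ v+s(u+s(v))\big).$$
The displacement $f-\mathrm{Id}$ takes its values in $[0,2]^2$. At the points $(0,0)$, $(\frac12,0)$ and $(0,\frac12)$ it equals $(0,0)$, $(0,2)$ and $(2,0)$. Modulo $\ZZ^2$, it equals $(0,1)$ exactly on $E=\{(\pm\frac14,0)\}$, and $(1,0)$ exactly on $E'=\{(0,\pm\frac14)\}$.

Take a $\ZZ^2$-periodic Hamiltonian vector field which equals $(1,0)$ near $E$, equals $(0,1)$ near $E'$, and vanishes near the three points above. Let $f_\varepsilon$ be $f$ followed by the time $\varepsilon$ map of this field. For small $\varepsilon>0$, the displacement of $f_\varepsilon$ avoids all the values $(j,1-j)$, $j\in\ZZ$. Indeed, by compactness, the only possibilities are the value $(0,1)$ near $E$ and the value $(1,0)$ near $E'$. But the first coordinate of the displacement is at least $\varepsilon$ near $E$, and the second one is at least $\varepsilon$ near $E'$.

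So $F_0=V\circ f_\varepsilon$ induces a map of $\AA$ without fixed points. In the coordinates $(x,y)$, its displacements at the three points are the required ones.
\end{proof}

Tile the plane by a $\ZZ^2$-invariant grid of closed squares. We take them so small that each tile of $\AA$ is disjoint from its image under $h_0$, and we place the grid so that the three points of the lemma are interior to tiles $Q,Q_a,Q_b$. Draw an arrow $A\to A'$ between two tiles when $F_0(\inte A)$ meets $\inte A'$. The resulting graph is invariant under $T$ and $V$, and contains the arrows
\begin{equation}\label{e.arrows}
Q\to VQ,\qquad Q_a\to V^{-1}Q_a,\qquad Q_b\to T^2V^{-1}Q_b.
\end{equation}
Adding a small generic constant to $F_0$ preserves these properties, and ensures that no vertex of the grid is mapped into an edge of the grid.

\emph{In $\AA$, any tile can be joined to any other one by a path of arrows.} To see this, work first in the torus, and let $X$ be the union of the tiles that can be reached from a given one. This set is mapped into itself, hence onto itself since the area is preserved. Its boundary is then invariant. If the boundary were not empty, it would contain a vertex, which is impossible. So $X$ is the whole torus. The assertion in $\AA$ follows, since the first two arrows in~\eqref{e.arrows} allow us to go up or down by any number of units.

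\subsection{Conservative modifications}

By a \emph{modification} of a map, we mean its composition on the left with a homeomorphism of $\AA$ which preserves each tile and fixes the edges of the grid pointwise. We lift this homeomorphism so that it preserves the tiles of $\RR^2$. Every modification of $h_0$ has the same graph as $h_0$, and has no fixed point.

Every arrow in $\AA$ belongs to a cycle. Adding up countably many cycles with small weights, we give each arrow a positive weight, so that the total weight is finite and, at each tile, the incoming and outgoing weights agree. For each arrow $A\to A'$, spread its weight uniformly over $\inte A\cap h_0^{-1}(\inte A')$. This defines a finite measure $\mu$, equivalent to the area, such that $\mu$ and $(h_0)_*\mu$ give the same mass to each tile. By the Oxtoby--Ulam theorem, applied in each tile, some modification of $h_0$ preserves $\mu$.

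All further modifications will preserve $\mu$; we denote the current map by $h$ and its lift by $F$. By the same theorem, $\mu$ is a multiple of the area in a suitable chart of each tile. So a $\mu$-preserving homeomorphism of a tile, fixing the boundary, can send any finite family of distinct interior points to any other one. This allows us to realize a path of arrows $(A_i)$ by an orbit: choose points $\tilde w_i\in\inte A_i\cap F^{-1}(\inte A_{i+1})$ with distinct projections $w_i$, and modify $h$ by sending $h(w_i)$ to $w_{i+1}$. We may do this for several paths at once, if each tile of $\AA$ is visited finitely often.

Fix paths from $Q$ to $T^{k_a}Q_a$ and from $Q$ to $T^{k_b}Q_b$, for some integers $k_a,k_b$, with lengths $l_a,l_b\geq1$. For $n\geq1$, consider the following two paths. Both climb from $Q$ to $V^nQ$ by the first arrow in~\eqref{e.arrows}, then follow the image under $V^n$ of one of the fixed paths, and finally go down $n$ times by the second or the third arrow.
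\begin{itemize}
\item The \emph{slow path} has length $2n+l_a$ and ends at $T^{k_a}Q_a$.
\item The \emph{fast path} has length $2n+l_b$ and ends at $T^{2n+k_b}Q_b$.
\end{itemize}
Joining a long slow path and a long fast path by fixed return paths, we get a cycle in $\AA$ whose number of turns divided by its length is close to $\frac12$. We realize this cycle by a periodic orbit; its rotation number lies in $]0,1[$. At the same time we realize the three bi-infinite paths $(V^iQ)$, $(V^{-i}Q_a)$ and $(T^{2i}V^{-i}Q_b)$ by the orbits of points $\xi$, $\zeta_a$ and $\zeta_b$. These four orbits meet each tile in a finite set, and they will not be changed any more.

We now realize infinitely many slow and fast paths, by induction on $j\geq1$. At step $j$ we use a slow path if $j$ is even and a fast path if $j$ is odd. Its parameter $n\geq j$ is so large that its middle part lies above height $j$ and above all the finite segments constructed earlier. Choose a point $\xi_j$, at distance less than $1/j$ from $\xi$, whose first $n$ iterates lie in the interiors of the same tiles as those of $\xi$. Choose likewise a point $\zeta_j$, close to $\zeta_a$ or $\zeta_b$ according to the case, for the first $n$ negative iterates. Choose points $w_0,\dots,w_{l-1}$ along the middle part as above, where $l=l_a$ or $l_b$. We take all these points on distinct orbits, different from the four previous ones. Modify $h$ in the tiles of the middle part by sending
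$$h^n(\xi_j)\mapsto w_0,\qquad h(w_i)\mapsto w_{i+1}\quad(i<l-1),\qquad h(w_{l-1})\mapsto h^{-n}(\zeta_j),$$
while fixing the four orbits, the points $h^i(\xi_j)$ for $0\leq i<n$, and the points $h^{-i}(\zeta_j)$ for $0\leq i<n$. The orbit of $\xi_j$ now follows the chosen path.

The supports of these modifications leave every compact set, and no step affects the earlier segments. In the limit we get a map $h\in\homeo(\AA)$ which preserves $\mu$ and has no fixed point.

\subsection{Every essential line meets its image}

Suppose that an essential line is disjoint from its image, and let $\Gamma$ be one of its lifts. Then $F(\Gamma)$ lies between $T^k(\Gamma)$ and $T^{k+1}(\Gamma)$ for some $k$, and the periodic orbit forces $k=0$. Straightening the line gives an angular function $\theta$ with $\theta^{-1}(0)=\Gamma$. Its integer part satisfies
$$\lfloor\theta\rfloor\leq\lfloor\theta\circ F\rfloor\leq\lfloor\theta\rfloor+1.$$
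Let $\tilde\xi_j\to\tilde\xi$ be the lifts of $\xi_j$ and $\xi$ in $Q$, and fix $i\geq0$. Below, the constants $C$ and $C'$ depend neither on $i$ nor on $j$.

For $j$ even and large, the orbit of $\tilde\xi_j$ reaches $T^{k_a}Q_a$ after time $i$. The left inequality gives $\theta(F^i(\tilde\xi_j))\leq C$. For $j$ odd and large, the orbit reaches $T^{2n+k_b}Q_b$ at time $2n+l_b\geq i$. The right inequality gives $\theta(F^i(\tilde\xi_j))\geq i-C'$. Letting $j$ go to infinity, we obtain
$$i-C'\leq\theta(F^i(\tilde\xi))\leq C\qquad\text{for all }i\geq0,$$
which is absurd.

By the Oxtoby--Ulam theorem, applied to the compactification of $\AA$ by two circles, $h$ is conjugate in $\homeo(\AA)$ to a conservative homeomorphism. It has the intersection property, it has no fixed point, and its rotation set meets $]0,1[$. The inclusion~\eqref{e.incl}, whose proof did not use assumption (ii), gives $\rot(F)\subset[0,1]$. Since the conclusion of theorem~\ref{t.main} fails for the interval $]0,1[$, both $0$ and $1$ belong to $\rot(F)$. This proves theorem~\ref{t.example}.\qed

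\begin{thebibliography}{99}

\bibitem{BCL} B\'eguin, F.; Crovisier, S. and Le Roux, F. Pseudo-rotations of the open annulus. \textit{Bull. Braz. Math. Soc.} \textbf{37} (2006), 275--306. Section numbers refer to arXiv:math/0506041.

\bibitem{BCL2} B\'eguin, F.; Crovisier, S. and Le Roux, F. Fixed point sets of isotopies on surfaces. \textit{J. Eur. Math. Soc.} \textbf{22} (2020), 1971--2046.

\bibitem{BCLP} B\'eguin, F.; Crovisier, S.; Le Roux, F. and Patou, A. Pseudo-rotations of the closed annulus: variation on a theorem of J. Kwapisz. \textit{Nonlinearity} \textbf{17} (2004), 1427--1453.

\bibitem{Co} Conejeros, J. The local rotation set is an interval. \textit{Ergodic Theory Dynam. Systems} \textbf{38} (2018); arXiv:1508.02152.

\bibitem{Fra} Franks, J. Generalizations of the Poincar\'e--Birkhoff theorem. \textit{Ann. of Math.} \textbf{128} (1988), 139--151.

\bibitem{Fri} Fried, D. The geometry of cross sections to flows. \textit{Topology} \textbf{21} (1982), 353--371.

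\bibitem{Gu} Guillou, L. Free lines for homeomorphisms of the open annulus. \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2191--2204.

\bibitem{Kw} Kwapisz, J. A priori degeneracy of one-dimensional rotation sets for periodic point free torus maps. \textit{Trans. Amer. Math. Soc.} \textbf{354} (2002), 2865--2895.

\bibitem{LC1} Le Calvez, P. Rotation numbers in the infinite annulus. \textit{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3221--3230.

\bibitem{LC2} Le Calvez, P. Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer. \textit{Publ. Math. IH\'ES} \textbf{102} (2005), 1--98.

\bibitem{LT1} Le Calvez, P. and Tal, F. A. Forcing theory for transverse trajectories of surface homeomorphisms. \textit{Invent. Math.} \textbf{212} (2018), 619--729.

\bibitem{LT2} Le Calvez, P. and Tal, F. A. Topological horseshoes for surface homeomorphisms. \textit{Duke Math. J.} \textbf{171} (2022); arXiv:1803.04557.

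\bibitem{LR} Le Roux, F. L'ensemble de rotation local autour d'un point fixe. \textit{Ast\'erisque} \textbf{350} (2013).

\bibitem{OU} Oxtoby, J. C. and Ulam, S. M. Measure-preserving homeomorphisms and metrical transitivity. \textit{Ann. of Math.} \textbf{42} (1941), 874--920.

\bibitem{Sa} Sauzet, A. \textit{Application des d\'ecompositions libres \`a l'\'etude des hom\'eomorphismes de surfaces.} PhD thesis, Universit\'e Paris Nord, 2001.

\bibitem{Wa} Wang, J. A generalization of the line translation theorem. \textit{Trans. Amer. Math. Soc.} \textbf{366} (2014), 5903--5923.

\end{thebibliography}
\end{document}
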